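\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\DR}{\mathbb{D}}
\newcommand{\co}{C_{0}^{\infty}}
\newcommand{\e}{\epsilon}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of local energy decay for massive Dirac fields\\ in the 5D Myers-Perry metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Daud\'e and Kamran proved that the massive Dirac Hamiltonian outside a non-extreme 5-dimensional Myers-Perry black hole is self-adjoint with purely absolutely continuous spectrum, and that the local energy decays. We give a short proof of their theorem, which has two steps. First, finite speed of propagation forces a field with singular spectral measure to vanish behind the horizons of the Kruskal extension. Second, Holmgren's uniqueness theorem shows that it then vanishes everywhere. The proof needs no separation of variables, no Mourre theory, no asymptotic analysis of the equation and no computation of the spin connection.
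\end{abstract}

\section{Introduction}

The metrics of Myers and Perry \cite{MP} describe rotating black holes in higher dimensions, and it is natural to ask which properties of fields in the Kerr geometry carry over to them. For Dirac fields in four dimensions, the absence of bound states and the decay of the local energy were proved by Finster, Kamran, Smoller and Yau \cite{FKSY1, FKSY2} using separation of variables. A scattering theory based on Mourre estimates was developed by H\"afner and Nicolas \cite{HaN} and by Daud\'e \cite{Da}.

Both methods have been carried over to five dimensions, where the Dirac equation was separated by Wu \cite{Wu}. Daud\'e and Kamran \cite{DK} exclude eigenvalues with the separated equations. They then compute the Dirac operator in a second frame and exclude singular continuous spectrum by a Mourre estimate, which requires different conjugate operators at the horizon and at infinity. Wang \cite{Wa} gave another proof of the decay, through an integral representation of the propagator. It rests on the separated equations, on the asymptotics of the radial solutions at both ends, and on the limiting procedure of \cite{FKSY2}.

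In this paper we prove the theorem of \cite{DK} by an argument that uses only the causal structure, the symmetries and the analyticity of the metric. The exterior region of the black hole is the manifold $\M = \R_t \times (r_+,+\infty)_r \times S^3$, where $S^3 \subset \C^2$ is parametrized by $(z_1,z_2) = (e^{i\varphi}\sin\theta, e^{i\psi}\cos\theta)$, with the metric
\begin{equation} \label{Metric}
  g = -dt^2 + \frac{\Sigma r^2}{\Delta}\, dr^2 + h + \frac{\mu}{\Sigma}\, \nu^2.
\end{equation}
Here
\begin{gather*}
  h = \Sigma\, d\theta^2 + (r^2+a^2)\sin^2\theta\, d\varphi^2 + (r^2+b^2)\cos^2\theta\, d\psi^2, \qquad
  \nu = dt - a\sin^2\theta\, d\varphi - b\cos^2\theta\, d\psi, \\
  \Sigma = r^2 + a^2\cos^2\theta + b^2\sin^2\theta, \qquad P = (r^2+a^2)(r^2+b^2), \qquad \Delta = P - \mu r^2.
\end{gather*}
As in \cite{DK}, the black hole is non-extreme: $\mu > (|a|+|b|)^2$, so that $\Delta = (r^2-r_-^2)(r^2-r_+^2)$ with $0 \leq r_- < r_+$. The Dirac equation of mass $m \in \R$ can be written as $i\partial_t u = \DR u$. The Hamiltonian $\DR$, defined in Section \ref{DiracEq}, acts on $\H = L^2(\Sigma_0, \mathrm{dVol}_{\Sigma_0}; \C^4)$, where $\Sigma_0 = \{t=0\}$, and its natural domain is $D(\DR) = \{u \in \H,\ \DR u \in \H\}$.

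\begin{thm}[Daud\'e, Kamran] \label{MainThm}
  The operator $\DR$ is self-adjoint on $\H$ and its spectrum is purely absolutely continuous. For every $\chi \in \co((r_+,+\infty))$ and every $u \in \H$,
  \begin{equation} \label{Decay}
    \lim_{t \to \pm\infty} \| \chi(r) e^{-it\DR} u \| = 0.
  \end{equation}
\end{thm}

The proof takes place in a Kruskal extension of $\M$, in which the time translations act as boosts. Behind the horizons, a large boost moves any compact set to a position causally unrelated to the original one. A solution with compactly supported data there is therefore orthogonal to all its distant time translates, and its spectral measure is absolutely continuous. A field with singular spectral measure is orthogonal to all these solutions, so it vanishes behind the horizons. Its support then lies in a wedge, and Holmgren's theorem shows that the support is empty. Eigenvalues and singular continuous spectrum are thus excluded together, at all energies including the thresholds $\pm m$.

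Several ideas used here come from earlier work. Vectors orthogonal to their distant translates are a classical source of absolutely continuous spectrum, as in Lax-Phillips theory \cite{LP}. Holmgren's theorem was applied to scalar fields on analytic space-times with a bifurcate Killing horizon by Kay and Wald \cite{KW}; see Ionescu and Klainerman \cite{IK} for unique continuation from such horizons without analyticity. Eigenmodes are excluded in \cite{FKSY1} by matching separated solutions across the horizons. Self-adjointness is obtained by Chernoff's method \cite{Ch}, a possibility pointed out for this operator in \cite{Wa}. What we add is the combination of the first two ideas through the interior of the black hole, which we have not found in the literature. Apart from basic spectral and elliptic theory, we quote only two results: the solvability of the Cauchy problem (Theorem \ref{Cauchy}) and Holmgren's theorem (Theorem \ref{Holmgren}).

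In Section \ref{Geometry}, we construct the extension and set up the Dirac equation on it. Section \ref{Spectral} contains the proofs of self-adjointness and of absolute continuity. The decay (\ref{Decay}) is deduced in Section \ref{LocalDecay}.

\section{The Dirac equation in the extended 5D Myers-Perry metric} \label{Geometry}

\subsection{Kruskal coordinates}

We follow the construction of Boyer and Lindquist \cite{BL} for the Kerr metric. Our radial variable is the analogue of the one behind Doran's coordinates \cite{Do}; this choice makes the causal structure easy to read off.

Write $g = g_0 + \frac{\mu}{\Sigma}\nu^2$. Then $g_0^{-1}\nu = -W$, where
$$
  W = \partial_t + \frac{a}{r^2+a^2}\,\partial_\varphi + \frac{b}{r^2+b^2}\,\partial_\psi, \qquad
  \nu(W) = \frac{r^2\Sigma}{P}, \qquad 1 - \frac{\mu}{\Sigma}\,\nu(W) = \frac{\Delta}{P}.
$$
Define $x(r)$, up to a constant, by $dx/dr = r\sqrt{\mu P}/\Delta$. The formulas for the inverse and the determinant of a rank one perturbation give
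\begin{equation} \label{Inverse}
  g^{-1} = -\partial_t^2 + h^{-1} + \frac{\mu P}{\Sigma\Delta}\big( \partial_x^2 - W^2 \big), \qquad
  \mathrm{dVol}_g = r\Sigma \, dt\, dr\, d\omega.
\end{equation}
Here products of vector fields are symmetric tensor products, and $d\omega$ is the standard measure on $S^3$.

Let $\kappa = (r_+^2-r_-^2)/(\mu r_+) > 0$ be the surface gravity. Since $P(r_+) = \mu r_+^2$, the function $2\kappa\, dx/dr$ has a simple pole at $r_+$ with residue $1$. Hence $F(r) = e^{2\kappa x}$ extends analytically to $(r_-,+\infty)$, with $F/\Delta > 0$ and $F' = 2\kappa r\sqrt{\mu P}\,F/\Delta > 0$. Also $F \to +\infty$ as $r \to +\infty$, because $dx/dr \sim \sqrt{\mu}/r$. Fix $r_0 \in (r_-,r_+)$ and choose the constant in $x$ so that $F(r_0) = -1$. Then $F$ is an analytic diffeomorphism of $(r_0,+\infty)$ onto $(-1,+\infty)$.

With $\omega_a = a/(r_+^2+a^2)$ and $\omega_b = b/(r_+^2+b^2)$, we introduce the coordinates
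$$
  T = e^{\kappa x}\sinh \kappa t, \qquad X = e^{\kappa x}\cosh \kappa t, \qquad
  (w_1,w_2) = (e^{-i\omega_a t} z_1,\, e^{-i\omega_b t} z_2) \in S^3.
$$
They identify $\M$ with the wedge $\{X > |T|\}$ of the manifold
$$
  \Mt = \{ (T,X) \in \R^2,\ X^2-T^2 > -1 \} \times S^3.
$$
We extend $r$ analytically to $\Mt$ by the relation $F(r) = X^2-T^2$. The time translations of $\M$ extend to the flow
\begin{equation} \label{Flow}
  \Phi_t: \qquad T \pm X \mapsto e^{\pm\kappa t}(T \pm X), \qquad (w_1,w_2) \mapsto (e^{-i\omega_a t} w_1,\, e^{-i\omega_b t} w_2).
\end{equation}

\begin{lemma} \label{Extension}
  The metric $g$ extends to a real analytic Lorentzian metric on $\Mt$, invariant under $\Phi_t$. For $\xi = \alpha\, dT + \beta\, dX$, we have
  \begin{equation} \label{Cone}
    g^{-1}(\xi,\xi) = \kappa^2 \Big( \Lambda\,(\beta^2-\alpha^2) - (\alpha X + \beta T)^2 \Big), \qquad
    \Lambda = \frac{\mu P F}{\Sigma\Delta} > 0.
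  \end{equation}
\end{lemma}
\textbf{Proof}. Set $K = \kappa(X\partial_T + T\partial_X)$ and $Y = \omega_a\partial_\varphi + \omega_b\partial_\psi$. In the new coordinates,
$$
  \partial_t = K - Y, \qquad \partial_x = \kappa(T\partial_T + X\partial_X), \qquad
  \partial_x^2 - K^2 = \kappa^2 F\,(\partial_X^2 - \partial_T^2).
$$
The field $W-K$ is a combination of $\partial_\varphi$ and $\partial_\psi$ whose coefficients are analytic in $r$ and vanish at $r_+$. So $W = K + FZ$, where $Z$ is analytic on $\Mt$ and tangent to $S^3$. Thus (\ref{Inverse}) becomes
\begin{equation} \label{InverseK}
  g^{-1} = -(K-Y)^2 + h^{-1} + \Lambda \Big( \kappa^2(\partial_X^2 - \partial_T^2) - 2KZ - FZ^2 \Big).
\end{equation}
The metric $h$ is the restriction to $S^3$ of $(r^2+a^2)|dw_1|^2 + (r^2+b^2)|dw_2|^2$, and $\Sigma = r^2 + a^2|w_2|^2 + b^2|w_1|^2$. Hence every term of (\ref{InverseK}) is analytic on $\Mt$ and invariant under $\Phi_t$.

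Since $dT\, dX = \frac{\kappa}{2} F'\, dt\, dr$, the determinant of (\ref{InverseK}) relative to $dT\,dX\,d\omega$ equals $-\big(\kappa F'/(2r\Sigma)\big)^2$ on $\M$, and therefore on $\Mt$ by analyticity. It never vanishes, so the signature is Lorentzian everywhere. Finally, (\ref{Cone}) follows from (\ref{InverseK}) because $\xi$ annihilates the vectors tangent to $S^3$. $\diamondsuit$ \\

By (\ref{Cone}), the covector $\alpha\,dT + \beta\,dX$ is timelike whenever $|\beta| < \alpha$. We orient time so that $T$ increases towards the future. Letting $\beta \to \pm\alpha$, we find that
\begin{equation} \label{Causal}
  T+X \ \textrm{ and } \ T-X \ \textrm{ are non-decreasing along future directed causal curves.}
\end{equation}

\begin{lemma} \label{Slices}
  The level sets $S_\tau$, $-1 < \tau < 1$, of the function $\tau = T/\sqrt{1+X^2}$ foliate $\Mt$ by spacelike Cauchy hypersurfaces.
\end{lemma}
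\textbf{Proof}. The differential $d\tau$ is a positive multiple of $dT - \tau X(1+X^2)^{-1/2} dX$. It is therefore timelike, and $\tau$ increases strictly along future directed causal curves. Suppose that $\tau \leq \tau_0$, with $0 < \tau_0 < 1$, on a future inextendible causal curve issued from some point. By (\ref{Causal}), $T \leq \tau_0(1+|X|) \leq \tau_0(c+T)$ on the curve, for some constant $c$. So $T$ and $X$ are bounded and the curve stays in a compact subset of $\Mt$. On this set, the length of a causal vector $v$ in an auxiliary Riemannian metric is at most a constant times $|dT(v)|$. The curve thus has finite length, and hence an endpoint, which is a contradiction. So $\tau \to 1$ in the future, and in the same way $\tau \to -1$ in the past. $\diamondsuit$

\subsection{The Dirac equation and its Hamiltonian form} \label{DiracEq}

The manifold $\Mt \simeq \R^2 \times S^3$ has a unique spin structure. In an orthonormal frame $(e_A)_{0 \leq A \leq 4}$, the Dirac equation is
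\begin{equation} \label{DE}
  (\gamma^A \nabla_{e_A} + m)\,\phi = 0, \qquad
  \gamma^A\gamma^B + \gamma^B\gamma^A = 2\eta^{AB}, \qquad \eta = \mathrm{diag}(-1,1,1,1,1),
\end{equation}
where the $4 \times 4$ matrix $\gamma^0$ is anti-Hermitian and the other $\gamma^A$ are Hermitian. The Gram-Schmidt process provides analytic local frames, and in these the coefficients of (\ref{DE}) are analytic. The symbol $\gamma(\xi) = \gamma^A \xi(e_A)$ satisfies $\gamma(\xi)^2 = g^{-1}(\xi,\xi)$.

For a spacelike hypersurface $S$, let $L^2(S)$ be the space of spinors on $S$ with the norm $\|\phi\|_S^2 = \int_S |\phi|^2\, \mathrm{dVol}_S$, where $|\phi|$ is the $\C^4$ norm in a frame whose vector $e_0$ is the future unit normal. This integral is the flux of the conserved Dirac current. In particular $\H = L^2(\Sigma_0)$. We write $J(C)$ for the union of the causal future and the causal past of a set $C$. The following result is standard; see \cite{Di} and \cite[Theorem 2, Corollary 1 and Section 5]{Mu}.

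\begin{thm} \label{Cauchy}
  Let $S$ and $S'$ be smooth spacelike Cauchy hypersurfaces of a globally hyperbolic spin manifold. For every $f \in \co(S)$, equation (\ref{DE}) has a unique smooth solution $\phi$ with $\phi|_S = f$. It satisfies $\supp\phi \subset J(\supp f)$, its restriction to $S'$ has compact support, and $\|\phi\|_{S'} = \|f\|_S$.
\end{thm}

On $\M$, take a frame invariant under time translations, with $e_0$ normal to the hypersurfaces $\{t = \textrm{const}\}$. By (\ref{Inverse}), $-\nabla t = \partial_t + \frac{\mu P}{\Sigma\Delta} W$, so that $e_0 = N^{-1}(\partial_t + \Omega_a\partial_\varphi + \Omega_b\partial_\psi)$ for some smooth functions $N > 0$, $\Omega_a$, $\Omega_b$ on $\Sigma_0$. Solving (\ref{DE}) for $\partial_t\phi$ gives $i\partial_t\phi = \DR\phi$, with
\begin{equation} \label{Hamiltonian}
  \DR = iN \sum_{j=1}^4 \gamma^0\gamma^j e_j - i\Omega_a\partial_\varphi - i\Omega_b\partial_\psi + \textrm{terms of order zero}.
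\end{equation}
We shall not need the terms of order zero.

\begin{remark}
  Another choice of $e_1,\dots,e_4$ conjugates $\DR$ by a unitary matrix-valued function, which does not affect Theorem \ref{MainThm}. The explicit operator of \cite{DK} is (\ref{Hamiltonian}) in one such frame, with the volume density absorbed into the spinor. That frame is singular at $\theta = 0, \frac{\pi}{2}$, and the spin structure appears there as antiperiodicity in $\varphi$ and $\psi$.
\end{remark}

\section{Spectral properties of the Dirac Hamiltonian} \label{Spectral}

\subsection{Self-adjointness}

Let $\G_0$ be the space of smooth solutions of (\ref{DE}) on $\Mt$ with compactly supported Cauchy data, and let $\G$ be its completion for the conserved norm. By Lemma \ref{Slices} and Theorem \ref{Cauchy}, restriction to any $S_\tau$ extends to a unitary map $\G \to L^2(S_\tau)$. Since $\int_{-1}^1 \|\phi\|_{S_\tau}^2\, d\tau = 2\|\phi\|_\G^2$, the elements of $\G$ are distributional solutions of (\ref{DE}) belonging to $L^2_{\mathrm{loc}}(\Mt)$.

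The isometric flow $\Phi_t$ lifts to the spinor bundle, and we set $U_t\phi = \Phi_t^*\phi$. As $\Phi_t(S_0)$ is a spacelike Cauchy hypersurface, $U_t$ preserves $\G_0$ and its norm. For $\phi \in \G_0$, the spinor $(U_t\phi)|_{S_0}$ depends smoothly on $t$, and by (\ref{Causal}) its support stays in a compact set when $t$ is bounded. So $U_t$ extends to a strongly continuous unitary group on $\G$, strongly differentiable on $\G_0$. Note that $\supp U_t\phi = \Phi_{-t}(\supp\phi)$.

Since $\Sigma_0 = S_0 \cap \{X > 0\}$, we can identify $\H$ with the closed subspace of $\G$ made of the solutions whose data on $S_0$ vanish for $X < 0$.

\begin{prop} \label{SA}
  1) Every $\phi \in \H$ vanishes in the region $\{X < -|T|\}$. \\
  2) The operator $\DR$ is self-adjoint on $D(\DR)$. The group $U_t$ preserves $\H$, and $U_t|_\H = e^{-it\DR}$.
\end{prop}
\textbf{Proof}. Suppose that $\phi$ has data in $\co(\Sigma_0)$. By Theorem \ref{Cauchy} and (\ref{Causal}), it is supported in $\{X + |T| \geq \e\}$ for some $\e > 0$. This gives 1) by density.

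The same bound shows that, on $\Phi_t(S_0) = \{T = X\tanh\kappa t\}$, the compact support of $\phi$ lies in $\{X > 0\}$. So $U_t$ preserves $\co(\Sigma_0)$, and hence $\H$. On $\co(\Sigma_0)$, the derivative of $U_t$ at $t = 0$ is $-i\DR$ by the definition of $\DR$. A dense invariant subspace on which a unitary group is strongly differentiable is a core for its generator \cite[Theorem VIII.10]{RS}. Thus $\DR$ is essentially self-adjoint on $\co(\Sigma_0)$ and its closure generates $U_t|_\H$. This closure coincides with the adjoint, whose domain is $D(\DR)$. $\diamondsuit$

\subsection{Absence of singular spectrum}

The spectral measure of $\phi \in \G$ is the finite measure on $\R$ whose Fourier transform is $t \mapsto \langle \phi, U_t\phi \rangle$. Recall that a vector whose spectral measure is singular with respect to Lebesgue measure is orthogonal to every vector whose spectral measure is absolutely continuous.

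\begin{lemma} \label{Interior}
  If $\phi \in \G$ has singular spectral measure, then $\phi$ vanishes in the region $\{|T| > |X|\}$.
\end{lemma}
\textbf{Proof}. Fix $\tau \neq 0$. Let $f \in \co(S_\tau)$ have its support $C$ in $\{|T| > |X|\}$, and let $\phi_f$ be the solution with data $f$. On $C$, the functions $T+X$ and $T-X$ both have the sign of $\tau$, and they are bounded and bounded away from $0$. The map $\Phi_{-t}$ multiplies them by $e^{-\kappa t}$ and $e^{\kappa t}$ respectively. Hence, if $|t|$ is large enough, in passing from any point of $C$ to any point of $\Phi_{-t}(C)$ one of these functions strictly increases and the other strictly decreases. By (\ref{Causal}), no causal curve joins the two sets.

For such $t$, the solution $U_t\phi_f$, which is supported in $J(\Phi_{-t}(C))$, vanishes on $C$. Computing the scalar product on $S_\tau$, we get
$$
  \langle \phi_f, U_t\phi_f \rangle_\G = \langle f, U_t\phi_f \rangle_{L^2(S_\tau)} = 0.
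$$
The spectral measure of $\phi_f$ thus has a continuous, compactly supported Fourier transform, so it is absolutely continuous. Therefore $\langle f, \phi \rangle_{L^2(S_\tau)} = \langle \phi_f, \phi \rangle_\G = 0$. Since $f$ and $\tau$ are arbitrary, the lemma follows. $\diamondsuit$ \\

We use Holmgren's theorem in its classical form for systems and distributions \cite[Section 21]{Tr}; see also \cite[Theorem 8.6.5]{Ho} for the scalar case.

\begin{thm}[Holmgren] \label{Holmgren}
  Let $Q = \sum_j A_j(y)\partial_j + B(y)$, where $A_j$ and $B$ are square matrices with real analytic entries near $q \in \R^n$. Let $\rho$ be a real-valued analytic function such that $\sum_j A_j(q)\,\partial_j\rho(q)$ is invertible. If a distribution $\phi$ solves $Q\phi = 0$ near $q$ and vanishes on $\{\rho < \rho(q)\}$, then it vanishes in a neighbourhood of $q$.
\end{thm}

For equation (\ref{DE}), the hypothesis on $\rho$ reads $g^{-1}(d\rho,d\rho) \neq 0$ at $q$.

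\begin{lemma} \label{Wedge}
  If $\phi \in \G$ is supported in the closed wedge $\{X \geq |T|\}$, then $\phi = 0$.
\end{lemma}
\textbf{Proof}. Suppose that $\phi \neq 0$, and let $R \geq 0$ be the infimum of $X^2-T^2$ on $\supp\phi$. The positive function $\Lambda$ depends only on $r$ and $\theta$. So there is $\e \in (0,1)$ such that $\Lambda > \e$ wherever $R \leq X^2-T^2 \leq R+1$.

Pick a point of $\supp\phi$ at which $X^2-T^2 < R+\e$. By (\ref{Flow}), the infimum of $X^2$ along its orbit is the value of $X^2-T^2$ at that point. Replacing $\phi$ by a suitable $U_t\phi$, which changes neither $R$ nor the hypothesis, we may assume that $\supp\phi$ contains a point where $X^2 < R+\e$.

The sets $\{|T| \leq X \leq c\}$ are compact in $\Mt$, so $X$ attains its minimum over $\supp\phi$ at some point $q$. At this point,
$$
  R \leq X^2 - T^2 \leq X^2 < R+\e.
$$
Hence $T^2 < \e < \Lambda$ at $q$, and (\ref{Cone}) gives $g^{-1}(dX,dX) = \kappa^2(\Lambda - T^2) > 0$ there. Since $\phi$ vanishes on $\{X < X(q)\}$, Theorem \ref{Holmgren} shows that $q \notin \supp\phi$. This is a contradiction. $\diamondsuit$

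\begin{prop} \label{AC}
  The spectrum of $\DR$ is purely absolutely continuous.
\end{prop}
\textbf{Proof}. Let $\phi \in \H$ belong to the singular subspace of $\DR$. By Proposition \ref{SA}, its spectral measure for $U_t$ is singular, and it vanishes in $\{X < -|T|\}$. By Lemma \ref{Interior}, it also vanishes in $\{|T| > |X|\}$. As $\phi \in L^2_{\mathrm{loc}}(\Mt)$ and the horizons $\{|T| = |X|\}$ have measure zero, $\phi$ is supported in $\{X \geq |T|\}$. Lemma \ref{Wedge} then gives $\phi = 0$. $\diamondsuit$

\section{Local energy decay} \label{LocalDecay}

It remains to prove (\ref{Decay}). The operator $\DR$ is not elliptic in the ergoregion, and we deal with this as in \cite{DK}, by fixing the azimuthal modes. \\

\noindent\textbf{Proof of Theorem \ref{MainThm}}. The first sentence of the theorem is contained in Propositions \ref{SA} and \ref{AC}.

The rotations in $\varphi$ and $\psi$ lift to spinors and define a unitary representation of the torus $(\R/4\pi\Z)^2$ on $\H$, which commutes with $e^{-it\DR}$. Its generators $L_\varphi$ and $L_\psi$ equal $-i\partial_\varphi$ and $-i\partial_\psi$ up to smooth terms of order zero. Their joint eigenspaces reduce $\DR$ and span $\H$. Since the operators $\chi(r)e^{-it\DR}$ are uniformly bounded, it is enough to prove (\ref{Decay}) for a joint eigenvector $u \in D(\DR)$.

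Put $u(t) = e^{-it\DR}u$. The norms of $u(t)$, $\DR u(t)$, $L_\varphi u(t)$ and $L_\psi u(t)$ do not depend on $t$. By (\ref{Hamiltonian}), the operator
$$
  E = \DR - \Omega_a L_\varphi - \Omega_b L_\psi
$$
has principal part $iN\sum_j \gamma^0\gamma^j e_j$. It is elliptic on $\Sigma_0$, because $\big(\sum_j \gamma^0\gamma^j\xi_j\big)^2 = |\xi|^2$. Both $u(t)$ and $Eu(t)$ are bounded in $L^2_{\mathrm{loc}}(\Sigma_0)$, so the interior elliptic estimate shows that $\chi(r)u(t)$ is bounded in $H^1$. These spinors are supported in a fixed compact set. By Rellich's theorem, they form a relatively compact subset of $\H$.

On the other hand, Proposition \ref{AC} and the Riemann-Lebesgue lemma imply that $u(t) \to 0$ weakly as $t \to \pm\infty$. Hence $\chi(r)u(t) \to 0$ in norm. $\diamondsuit$

\end{document}
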